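\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{setup}[thm]{Setup}

\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\tr}{tr}

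\begin{document}
\title{Lines on random $p$-adic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a random hypersurface of degree $2n-1$ in $\PP^{n+1}$, over a local field with residue field $\F_q$, contains on average exactly $\#\G(1,n+1)(\F_q)/\#\PP^{2n}(\F_q)$ lines. This was known only for cubic surfaces. For odd $q$ we also find the average number of lines of each quadratic type. Finally, we show that the average number of $k$-planes on a random complete intersection with finite Fano scheme tends to $\prod_{i=2}^{k+1}(1-q^{-i})^{-1}$ as the dimension grows.
\end{abstract}

\maketitle

\section{Introduction}
We state our results first. The history of the problem follows in Section~\ref{sec:motivation}, and the method is described in Section~\ref{sec:ideas}.

Ait El Manssour and Lerario \cite{AL22} posed the problem of finding the expected number of linear spaces on a random $p$-adic complete intersection. We solve it exactly for lines on hypersurfaces of every dimension, and asymptotically for linear spaces of any fixed dimension on complete intersections.

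\begin{setup}\label{setup}
Let $K$ be a nonarchimedean local field with ring of integers $\OO$ and residue field $\F_q$. Write $\zeta(s)=(1-q^{-s})^{-1}$. Fix integers $k,n\geq 1$ and degrees $\dd=(d_1,\ldots,d_c)$, all at least $2$, such that
\begin{equation}\label{eq:fano}
\sum_{i=1}^c\binom{d_i+k}{k}=(k+1)n.
\end{equation}
This says that the scheme of $k$-planes on a complete intersection of multidegree $\dd$ in $\PP^{n+k}$ has expected dimension zero. Let $F_1,\ldots,F_c$ be forms of these degrees whose coefficients are independent and uniform in $\OO$, and let $X\subset\PP^{n+k}_K$ be their zero locus. We denote by $E_k(\dd)$ the expected number of $k$-planes on $X$ that are defined over $K$.
\end{setup}

\begin{thm}[Main Theorem]\label{thm:main}
For every $n\geq 2$ and every $K$, the expected number of lines on a random hypersurface of degree $2n-1$ in $\PP^{n+1}_K$ is
\[E_1(2n-1)=\frac{\#\G(1,n+1)(\F_q)}{\#\PP^{2n}(\F_q)}=\frac{(q^{n+1}-1)(q^{n+2}-1)}{(q^2-1)(q^{2n+1}-1)}.\]
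\end{thm}

For instance, a random quintic threefold over $\mathbb{Q}_2$ contains $155/127$ lines on average. Theorem~\ref{thm:ci} gives an explicit formula for lines on any complete intersection whose degrees differ by at most one.

As $n$ grows, $E_1(2n-1)$ tends to $\zeta(2)$. Our second result shows that this limit does not depend on the multidegree, and extends it to all $k$.

\begin{thm}\label{thm:limit}
Fix $K$. Along any sequence of triples $(k,n,\dd)$ as in Setup~\ref{setup} with $n/(k+1)^3\to\infty$, we have
\[E_k(\dd)-\zeta(2)\zeta(3)\cdots\zeta(k+1)\longrightarrow 0.\]
\end{thm}

The hypothesis holds if $k$ is fixed and $n\to\infty$. By \eqref{eq:fano}, it also holds for arbitrary $k$ if $n\to\infty$ and each $\dd$ has an entry that is at least $5$.

Almost surely, each line $\ell$ counted in Theorem~\ref{thm:main} has a \emph{type} $\delta(\ell)\in K^\times/(K^\times)^2$, the class of a Jacobian determinant (Example~\ref{ex:type}). For a character $\chi$ of this group, put $E^\chi=\E\sum_{\ell\subset X}\chi(\delta(\ell))$. When $q$ is odd there are four characters, and the expected number of lines of type $\delta$ is $\frac14\sum_\chi\chi(\delta)E^\chi$. Theorem~\ref{thm:main} treats the trivial character, and the next result treats the others.

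\begin{thm}\label{thm:types}
Let $q$ be odd, let $\chi$ be nontrivial, and put
\[a_n=\frac{\zeta(1)\zeta(2)}{\zeta(n+1)\zeta(n+2)}\prod_{i=1}^n\frac{\zeta(n+1+i)}{\zeta(i)}.\]
If $\chi$ is unramified, then $E^\chi=a_n\prod_{i=1}^n\frac{1+q^{-n-i}}{1+q^{-1-i}}$. If $\chi$ is ramified, then $E^\chi=a_nq^{-\binom n2}$.
\end{thm}

\subsection{Motivation}\label{sec:motivation}
Over $\mathbb{C}$, all general hypersurfaces of degree $2n-1$ in $\PP^{n+1}$ contain the same number of lines. Over other fields the number varies with the hypersurface. Two ways of recovering a single answer are to count with weights and to take an average.

\subsubsection{Real lines}
A real cubic surface has three more hyperbolic lines than elliptic ones. In higher dimension there is a signed count equal to $(2n-1)!!$, whose signs Finashin and Kharlamov described by Segre involutions \cite{FK21}.

Averages were studied by Basu, Lerario, Lundberg and Peterson \cite{BLLP19}. They showed that a Kostlan random cubic surface has $6\sqrt2-3$ real lines on average. They also showed that, on a logarithmic scale, the average in higher dimension grows like the square root of the complex count.

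\subsubsection{Lines over $p$-adic fields}
The weighted count extends to other fields, where a rational line receives the weight $\langle\delta(\ell)\rangle$ in the Grothendieck--Witt ring. For a general hypersurface in characteristic zero, this weight is the Segre index of $\ell$. This is due to Kass and Wickelgren for $n=2$ \cite{KW21}, to Pauli for $n=3$ \cite{Pau22}, and to Espreafico, McKean and Pauli in general \cite{EMP25}. In characteristic zero, Theorem~\ref{thm:types} therefore gives the expected number of lines with each Segre index. Over a $p$-adic field the weighted count does not force any line to be rational.

The study of $p$-adic averages began with Evans' work on zeros of random polynomial systems \cite{Eva06}, and was continued by Kulkarni and Lerario \cite{KL21}. The closest work to ours is \cite{AL22}, which treats $K=\mathbb{Q}_p$. There $E_k(\dd)$ is expressed as an integral of a random determinant, and the following are proved.
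\begin{itemize}
\item For fixed $k$ and $\dd$, the expectation tends to $1$ as $p\to\infty$.
\item For cubic surfaces it equals $(p^3-1)(p^2+1)/(p^5-1)$. It is also computed for two quadrics in $\PP^4$.
\item For lines on hypersurfaces, $\limsup_{n\to\infty}E_1(2n-1)\leq\zeta(1)\zeta(2)$.
\end{itemize}
The two exact values come from counting solutions modulo $p^m$. To our knowledge, no other value with $k\geq1$ was known, nor was it known that a limit in $n$ exists.

We do not obtain exact values for $k\geq 2$, or for lines when two of the degrees differ by more than one. For those problems we prove only Theorem~\ref{thm:limit}.

\subsection{Ideas of the proof}\label{sec:ideas}
We must integrate the absolute value of a $2n\times2n$ determinant built from $n$ binary forms $P_1,\ldots,P_n$. Up to a square, this determinant depends only on the span of the $P_a$, so it defines a divisor in a Grassmannian. The main point is that the singularities of this divisor are exactly those of the generic determinant. Its integral over a residue disc therefore depends only on one number, the corank at the center.

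We then compare with a much simpler divisor, the zero locus of a Pl\"ucker coordinate. The two divisors have different degrees, but they have the same local structure and the same number of points of each corank. Their integrals are thus equal, and the second one is elementary.

For ramified characters we use a finite Fourier transform, which exchanges the determinant for $n$ with the determinant for $n+1$. For Theorem~\ref{thm:limit} we use the moment method, as in \cite{EVW16,Woo19}, to show that the cokernel of the Jacobian has the Cohen--Lenstra distribution in the limit.

\subsection{Outline}
\begin{itemize}
\item Section~\ref{sec:integral} writes the expected count as an integral.
\item Section~\ref{sec:local} determines the local structure of the Jacobian determinant.
\item Section~\ref{sec:product} computes its Igusa zeta function and proves Theorem~\ref{thm:main}.
\item Sections~\ref{sec:types} and~\ref{sec:limit} prove Theorems~\ref{thm:types} and~\ref{thm:limit}.
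\end{itemize}

\subsection{Conventions}
We fix a uniformizer $\pi$ with $|\pi|=q^{-1}$, and a bar denotes reduction modulo $\pi$. ``Uniform'' refers to the invariant probability measure, and $s$ is a nonnegative real number. We write $[a]=(q^a-1)/(q-1)$, and $\qb ab$ is the number of $b$-dimensional subspaces of $\F_q^a$.

\section{The expected count as an integral}\label{sec:integral}
This section recalls the Jacobian matrix of a $k$-plane and the Kac--Rice formula.

Let $R=\OO[u_0,\ldots,u_k]$, with graded pieces $R_e$, and put
\[T_j=\bigoplus_{i=1}^cR_{d_i-1+j}\qquad(j=-1,0,1).\]
For $P=(P_1,\ldots,P_n)\in T_0^n$, define
\[A_P:R_1^n\to T_1,\qquad (L_1,\ldots,L_n)\mapsto L_1P_1+\cdots+L_nP_n.\]
By \eqref{eq:fano}, this is a square matrix in the monomial bases.

Take coordinates $[u_0:\ldots:u_k:x_1:\ldots:x_n]$ on $\PP^{n+k}$, and suppose that $X$ contains the plane $\Lambda=\{x=0\}$. Then $F=(F_1,\ldots,F_c)$ is congruent to $\sum_ax_aP_a(u)$ modulo $(x)^2$ for some $P$. The map $A_P$ is the derivative of $L\mapsto F(u,L(u))$ at $0$. We call $\Lambda$ \emph{simple} if $\det A_P\neq0$.

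\begin{ex}[The type of a line]\label{ex:type}
For lines on a hypersurface, write $u,v$ for $u_0,u_1$. The columns of $A_P$ list the coefficients of $uP_1,vP_1,\ldots,uP_n,vP_n$ in the basis $u^{2n-1},u^{2n-2}v,\ldots,v^{2n-1}$. For $P_a=u^{2n-2a}v^{2a-2}$ it is the identity matrix.

The type $\delta(\ell)$ of a simple line is the square class of $\det A_P$. It does not depend on the coordinates. Indeed, a change $g$ of the $x_a$ multiplies the determinant by $(\det g)^{\pm2}$, a change $g$ of $u,v$ multiplies it by $(\det g)^{\pm2n(n-1)}$, and adding multiples of the $x_a$ to $u,v$ does not affect $P$.
\end{ex}

For $K=\mathbb{Q}_p$, the first formula below is proved in \cite{AL22}. We give the argument because we need other fields and weights.

\begin{prop}\label{prop:kac}
Assume that $\det A_P$ is not the zero polynomial. Then almost surely every $k$-plane on $X$ is simple. For uniform $P\in T_0^n$,
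\[E_k(\dd)=w_{k,n}\,\E|\det A_P|,\qquad\text{where}\quad w_{k,n}=\prod_{i=1}^{k+1}\frac{\zeta(i)}{\zeta(n+i)}.\]
For lines on a hypersurface, $E^\chi=w_{1,n}\,\E\big[\chi(\det A_P)|\det A_P|\big]$.
\end{prop}
\begin{proof}
The pairs $(\Lambda,F)$ with $F|_\Lambda=0$ form a vector bundle over $\G(k,n+k)$. By \eqref{eq:fano}, its dimension equals that of the space of all $F$. The pairs that are not simple form a proper closed subset. Their image therefore lies in a proper subvariety, which has measure zero.

The set $\G(k,n+k)(K)$ is a disjoint union of $\#\G(k,n+k)(\F_q)=q^{(k+1)n}w_{k,n}$ residue discs. The group $\GL_{n+k+1}(\OO)$ permutes them transitively and preserves the law of $F$. So it suffices to treat the disc of planes $\Lambda_L=\{x=L(u)\}$ with $L\in\pi R_1^n$, which has volume $q^{-(k+1)n}$.

Write $F=F^0+F'$, where $F^0=F(u,0)$ is uniform in $T_1$ and independent of $F'$. Then $\Lambda_L\subset X$ if and only if $F'(u,L(u))=-F^0$. The left side has derivative $A_{P(L)}$ at $L$, where $P(L)_a=(\partial F'/\partial x_a)(u,L(u))$. By the change of variables formula, the expected number of simple solutions, given $F'$, is
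\[\int_{\pi R_1^n}|\det A_{P(L)}|\,dL.\]
For fixed $L$, the tuple $P(L)$ is the part of $F'$ linear in $x$ plus a function of the remaining coefficients. Hence it is uniform, and Fubini's theorem gives the first formula. The type of a line $\Lambda_L\subset X$ is the class of $\det A_{P(L)}$, so the same calculation gives the second.
\end{proof}

We will use the following standard computation several times.

\begin{lemma}\label{lem:haar}
Let $m\geq0$ and let $P$ be a uniform $(n+m)\times n$ matrix over $\OO$. Almost surely $P=P'g$, where the columns of $P'$ are a basis of a direct summand $V\subset\OO^{n+m}$ and $g\in M_n(\OO)$. The summand $V$ is uniform and independent of $|\det g|$, and
\[\E|\det g|^s=\prod_{i=1}^n\frac{\zeta(m+i+s)}{\zeta(m+i)}.\]
\end{lemma}
\begin{proof}
The group $\GL_{n+m}(\OO)$ preserves the law of $P$, fixes $|\det g|$, and is transitive on summands of rank $n$. This gives uniformity and independence. Next, $|\det g|$ is the product over $a$ of the norm of the $a$-th column modulo the saturation of the span of the earlier ones. Given those columns, this vector is uniform in a free module of rank $j=n+m-a+1$. Finally, $\int_{\OO^j}\|y\|^s\,dy=\zeta(j+s)/\zeta(j)$.
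\end{proof}

\section{The Jacobian is locally a generic matrix}\label{sec:local}
In Sections~\ref{sec:local}--\ref{sec:types} we take $k=1$ and assume that the degrees $d_i$ differ by at most one. Our aim here is to integrate the Jacobian determinant over one residue disc of a Grassmannian.

The module $T_0$ has rank $n+m$, where $m=n-c$. For a summand $V\subset T_0$ of rank $n$ with basis $P'$, put $\theta(V)=\det A_{P'}$. Since $\det A_{P'g}=(\det g)^2\det A_{P'}$, this is well defined up to the square of a unit. Lemma~\ref{lem:haar} gives
\begin{equation}\label{eq:reduce}
\E|\det A_P|^s=\E|\theta(V)|^s\cdot\prod_{i=1}^n\frac{\zeta(m+i+2s)}{\zeta(m+i)}.
\end{equation}

For an $n$-dimensional subspace $\bar V\subset\bar T_0$, let
\[U(\bar V)=\{f\in\bar T_{-1}:uf,vf\in\bar V\},\qquad r(\bar V)=\dim U(\bar V).\]
The reduction of $A_{P'}$ is the map $\bar V^2\to\bar T_1$ sending $(a,b)$ to $ua+vb$. Its kernel is $\{(vf,-uf):f\in U(\bar V)\}$, so its corank is $r(\bar V)$.

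The next proposition says that moving $\bar V$ produces every linear map from this kernel to the cokernel. It is analogous to the injectivity of the Petri map, and is related to the smoothness of quiver Grassmannians of rigid representations \cite{CR08}.

\begin{prop}\label{prop:petri}
Let $U=U(\bar V)$. The linear map
\begin{align*}
\Hom(\bar V,\bar T_0/\bar V)&\longrightarrow\Hom\big(U,\bar T_1/(u\bar V+v\bar V)\big)\\
y&\longmapsto\big(f\mapsto u\,y(vf)-v\,y(uf)\big)
\end{align*}
is surjective.
\end{prop}
\begin{proof}
Under the trace pairing, a functional on the target is a linear map $\psi:\bar T_1\to\bar T_{-1}$ that kills $u\bar V+v\bar V$ and has image in $U$. Suppose that the functional vanishes on the image of our map. We must show that $\psi=0$.

Let $y$ be any endomorphism of $\bar T_0$, and regard $u$ and $v$ as multiplication maps. The endomorphism $\psi\circ(uyv-vyu)$ of $\bar T_{-1}$ has image in $U$. Its trace is therefore the trace of its restriction to $U$, which is zero by assumption. Thus $\tr\big(y\circ(v\psi u-u\psi v)\big)=0$ for all $y$, and so
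\[v\,\psi(ug)=u\,\psi(vg)\qquad\text{for all }g\in\bar T_0.\]

Consider a component $\psi_{ij}:\bar R_{d_j}\to\bar R_{d_i-2}$ of $\psi$. Taking $g$ to be a monomial, we see that the rational function $h=\psi_{ij}(u^av^b)/u^av^b$ is the same for all $a+b=d_j$. Its denominator divides both $u^{d_j}$ and $v^{d_j}$, so $h$ is a polynomial. It is homogeneous of degree $d_i-2-d_j<0$, so $h=0$.
\end{proof}

\begin{rem}
The assumption on the degrees is needed. For $\dd=(2,4)$ and $\bar V=0\oplus\bar R_3$, the source in Proposition~\ref{prop:petri} has dimension $8$ and the target has dimension $9$.
\end{rem}

\begin{lemma}\label{lem:schur}
Let $A_0\in M_N(\OO)$, and let $r$ be the corank of $\bar A_0$. Let $B:\OO^e\to M_N(\OO)$ be linear, and assume that the induced map $\F_q^e\to\Hom(\ker\bar A_0,\coker\bar A_0)$ is surjective. Then
\[\det(A_0+\pi B(y))=\varepsilon(y)\,\pi^r\det\Sigma(y),\]
where $\varepsilon(y)$ is a unit that is constant modulo $\pi$, and $\Sigma(y)$ is uniform in $M_r(\OO)$ when $y$ is uniform. In particular,
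\[\E|\det(A_0+\pi B(y))|^s=\varphi_r(s):=q^{-rs}\prod_{i=1}^r\frac{\zeta(i+s)}{\zeta(i)}.\]
\end{lemma}
\begin{proof}
Change bases in the source and target, which multiplies the determinant by a constant unit, so that
\[A_0+\pi B(y)=\begin{pmatrix}I+\pi\alpha&\pi\beta\\ \pi\gamma&\pi\eta\end{pmatrix}.\]
Here $\alpha,\beta,\gamma,\eta$ are affine functions of $y$ over $\OO$, and $\eta$ has size $r\times r$. The determinant is $\det(I+\pi\alpha)\,\pi^r\det\Sigma$, where $\Sigma=\eta-\pi\gamma(I+\pi\alpha)^{-1}\beta$.

By hypothesis the linear part of $\eta$ is surjective modulo $\pi$, and hence surjective. So there are linear coordinates $y=(y',y'')$ in which $\eta(y)=y'+\eta(0)$. For fixed $y''$, the map $y'\mapsto\Sigma$ is then an isometry of $M_r(\OO)$, so it preserves Haar measure. The last formula follows from Lemma~\ref{lem:haar} with $m=0$.
\end{proof}

\begin{cor}\label{cor:discs}
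The polynomial $\det A_P$ is nonzero, and
\[\E|\theta(V)|^s=\qb{n+m}{n}^{-1}\sum_{\bar V}\varphi_{r(\bar V)}(s),\]
where the sum is over the $n$-dimensional subspaces of $\bar T_0$.
\end{cor}
\begin{proof}
Lift $\bar V$ to a summand $V_0$ and choose a complement $V_1$. The summands reducing to $\bar V$ are the graphs of $\pi y$ with $y\in\Hom(V_0,V_1)$, and the uniform measure on them is Haar measure in $y$. The Jacobian matrix of the graph has the form $A_0+\pi B(y)$. Proposition~\ref{prop:petri} is the hypothesis of Lemma~\ref{lem:schur} for this family. Both claims follow.
\end{proof}

\section{The zeta function is a product}\label{sec:product}
It remains to count the subspaces $\bar V$ of each corank. We do this through the numbers
\[g_j=\sum_{\bar V}\qb{r(\bar V)}{j}.\]
The number $g_j$ counts pairs of subspaces $U\subset\bar T_{-1}$ and $\bar V\subset\bar T_0$, of dimensions $j$ and $n$, with $uU+vU\subset\bar V$. Such a pair is a subrepresentation of a representation of the Kronecker quiver.

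The representation $M_d=(\bar R_{d-2}\rightrightarrows\bar R_{d-1})$, with maps $u$ and $v$, is the indecomposable preprojective one of dimension $(d-1,d)$. Sz\'ant\'o \cite[Theorem~4.1]{Sza11} proved that its number of subrepresentations of dimension $(b,a)$ is
\begin{equation}\label{eq:szanto}
\gamma_d(b,a)=\qb{d-b}{a-b}\qb{a-1}{b}\qquad\text{for }0\leq b<a\leq d.
\end{equation}
Also $\gamma_d(0,0)=1$, and $\gamma_d(b,a)=0$ in all other cases.

\subsection{Hypersurfaces}

\begin{thm}\label{thm:zeta}
For $n$ independent uniform binary forms $P_1,\ldots,P_n$ of degree $2n-2$ over $\OO$,
\[\E|\det A_P|^s=\prod_{i=1}^n\frac{\zeta(s+i)\,\zeta(2s+n-1+i)}{\zeta(i)\,\zeta(s+n-1+i)}.\]
\end{thm}
\begin{proof}
Here $m=n-1$. Fix a summand $W\subset T_0$ of rank $n-1$, and let $p(V)$ be the determinant of $V\to T_0/W$. Its reduction has corank $r'(\bar V)=\dim(\bar V\cap\bar W)$. Every linear map $\bar V\cap\bar W\to\bar T_0/(\bar V+\bar W)$ is induced by a map $\bar V\to\bar T_0/\bar V$. So Lemma~\ref{lem:schur} applies, and the formula of Corollary~\ref{cor:discs} holds with $p$ and $r'$ in place of $\theta$ and $r$.

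Choosing first a $j$-dimensional subspace of $\bar W$, and then a space $\bar V$ containing it, we get
\[\sum_{\bar V}\qb{r'(\bar V)}{j}=\qb{n-1}{j}\qb{2n-1-j}{n-j}.\]
By \eqref{eq:szanto}, the right side is $\gamma_{2n-1}(j,n)=g_j$. The matrix $\big(\qb rj\big)_{r,j}$ is unitriangular, so $r$ and $r'$ take each value equally often. Therefore $\E|\theta(V)|^s=\E|p(V)|^s$.

The image of $P$ in $(T_0/W)^n$ is a uniform $n\times n$ matrix. In the notation of Lemma~\ref{lem:haar}, its determinant is $p(V)\det g$. Applying that lemma with $m=0$ and with $m=n-1$ gives
\[\prod_{i=1}^n\frac{\zeta(i+s)}{\zeta(i)}=\E|p(V)|^s\cdot\prod_{i=1}^n\frac{\zeta(n-1+i+s)}{\zeta(n-1+i)}.\]
Substituting into \eqref{eq:reduce} proves the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At $s=1$, the product in Theorem~\ref{thm:zeta} telescopes to
\[\frac{\zeta(n+1)}{\zeta(1)}\cdot\frac{\zeta(2n+1)}{\zeta(n+1)}=\frac{\zeta(2n+1)}{\zeta(1)}=\frac{q^{2n}}{\#\PP^{2n}(\F_q)}.\]
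Now apply Proposition~\ref{prop:kac}, where $w_{1,n}=q^{-2n}\#\G(1,n+1)(\F_q)$.
\end{proof}

\subsection{Complete intersections}
Write $\langle(b,a),(b',a')\rangle=bb'+aa'-2ba'$ for the Euler form of the Kronecker quiver.

\begin{thm}\label{thm:ci}
Suppose that $d_1\leq\cdots\leq d_c\leq d_1+1$, and put $m=n-c$. Then
\[E_1(\dd)=\frac{\qb{n+2}{2}\qb{m+2}{2}}{\qb{n+m+2}{2}\qb{n+m}{n}}\sum_{j\geq0}\frac{(-1)^jq^{\binom{j+1}{2}}}{[j+1]}\,g_j.\]
The numbers $g_j$ are given by
\[g_j=\sum_{\substack{b_1+\cdots+b_c=j\\ a_1+\cdots+a_c=n}}q^{\sum_{i<h}\langle(b_i,a_i),(d_h-1-b_h,\,d_h-a_h)\rangle}\prod_{i=1}^c\gamma_{d_i}(b_i,a_i).\]
In particular, $E_1(\dd)$ is a rational function of $q$ that depends only on $\dd$.
\end{thm}
\begin{proof}
Since $\qb rj/[j+1]=\qb{r+1}{j+1}/[r+1]$, the $q$-binomial theorem gives
\[\varphi_r(1)=\frac1{[r+1]}=\sum_{j=0}^r\frac{(-1)^jq^{\binom{j+1}2}}{[j+1]}\qb rj.\]
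At $s=1$, the product in \eqref{eq:reduce} equals $q^{2n}\qb{m+2}2/\qb{n+m+2}2$. Also $w_{1,n}=q^{-2n}\qb{n+2}2$. The first formula now follows from Proposition~\ref{prop:kac} and Corollary~\ref{cor:discs}.

For the second we use a standard fibration of quiver Grassmannians, as in \cite{CEFR21}. Put $M''=M_{d_1}$ and $M'=\bigoplus_{h>1}M_{d_h}$. The subrepresentations of $M'\oplus M''$ that meet $M'$ in $N'$ and project onto $N''\subset M''$ are in bijection with $\Hom(N'',M'/N')$.

We have $\Ext^1(M'',M')=0$ because $d_1\leq d_h$ \cite[Lemma~1.1(c)]{Sza11}. Quiver representations form a hereditary category, so $\Ext^1(N'',M'/N')$ is a quotient of this group and also vanishes. Hence $\dim\Hom(N'',M'/N')$ is given by the Euler form. We conclude by induction on $c$.
\end{proof}

\begin{ex}[Two quadrics]
For $\dd=(2,2)$ we have $n=3$, $m=1$, $g_0=[4]$, $g_1=[2]^2$, and $g_j=0$ for $j\geq2$. The prefactor is $[3]/[6]=1/(q^3+1)$ and the sum is $[4]-q[2]=q^3+1$. So a random quartic del Pezzo surface has exactly one line on average. This is the second case treated in \cite{AL22}.
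\end{ex}

\section{Lines of each type}\label{sec:types}
In this section $X$ is a hypersurface and $q$ is odd. We first reduce Theorem~\ref{thm:types} to a character sum, and then evaluate the sum. Let $\bar\chi$ be the quadratic character of $\F_q$, with $\bar\chi(0)=0$. For $n\geq1$, put
\[S_n=\sum_{\bar V}\bar\chi(\theta(\bar V)),\]
where $\bar V$ runs over the $n$-dimensional subspaces of $\bar R_{2n-2}$.

\begin{proof}[Proof of Theorem~\ref{thm:types}]
Theorem~\ref{thm:zeta} is an identity of power series in $t=q^{-s}$, valid for $|t|\leq1$. If $\chi$ is unramified, then $\chi(a)|a|=(-q^{-1})^{\operatorname{ord}a}$. Setting $t=-q^{-1}$ and applying Proposition~\ref{prop:kac} gives the first formula.

Now let $\chi$ be ramified, so that it agrees with $\bar\chi$ on units. Consider a residue disc of the Grassmannian with $r(\bar V)\geq1$. In Lemma~\ref{lem:schur}, the factor $\chi(\varepsilon(y))$ is constant. Multiplying a row of $\Sigma$ by a nonsquare unit shows that $\chi(\det\Sigma)|\det\Sigma|$ has mean zero. So only the discs on which $\theta$ is a unit contribute. As in \eqref{eq:reduce}, we obtain
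\[\E\big[\chi(\det A_P)|\det A_P|\big]=\frac{S_n}{\qb{2n-1}{n}}\prod_{i=1}^n\frac{\zeta(n+1+i)}{\zeta(n-1+i)}.\]
We have $\qb{2n-1}n=q^{n(n-1)}\prod_{i=1}^n\zeta(i)/\zeta(n-1+i)$, and $S_n=q^{\binom n2}$ by Proposition~\ref{prop:gauss} below. Proposition~\ref{prop:kac} now gives the second formula.
\end{proof}

\begin{prop}\label{prop:gauss}
We have $S_n=q^{\binom n2}$.
\end{prop}
\begin{proof}
Since $S_1=1$, it suffices to show that $S_{n+1}=q^nS_n$. We work over $\F_q$ throughout.

\emph{Step 1: Fourier transform.} Fix a nontrivial additive character $e$ of $\F_q$. The Gauss sum $\tau=\sum_a\bar\chi(a)e(a)$ satisfies $\tau^2=\bar\chi(-1)q$. For $A\in M_N(\F_q)$,
\begin{equation}\label{eq:kondo}
\sum_{g\in M_N(\F_q)}\bar\chi(\det g)\,e(\tr gA)=q^{\binom N2}\tau^N\,\bar\chi(\det A).
\end{equation}
For $A=I$ this is the classical evaluation of a matrix Gauss sum \cite{Kon63}, and the case of invertible $A$ follows by substitution. If $A$ is singular, then $hA=A$ for some invertible $h$ of nonsquare determinant, so both sides vanish.

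Take $N=2n$ and sum \eqref{eq:kondo} over the linear space $\mathcal{L}$ of all matrices $A_P$. This space has $q^{n(2n-1)}=q^{\binom N2}$ elements. Each $\bar V$ has $\#\GL_n(\F_q)$ bases, and $\det A_P=0$ if the $P_a$ are dependent. Hence
\begin{equation}\label{eq:poisson}
\sum_{g\in\mathcal{L}^\perp}\bar\chi(\det g)=\bar\chi(-1)^nq^n\cdot\#\GL_n(\F_q)\cdot S_n.
\end{equation}

\emph{Step 2: the space $\mathcal{L}^\perp$.} View the rows of $g$ as functionals $\alpha_1,\beta_1,\ldots,\alpha_n,\beta_n$ on $\bar R_{2n-1}$. Then $g\in\mathcal{L}^\perp$ if and only if $\alpha_a(uf)+\beta_a(vf)=0$ for all $a$ and all $f\in\bar R_{2n-2}$. The pairs $(uf,vf)$ form the kernel of the surjection $\bar R_{2n-1}^2\to\bar R_{2n}$ sending $(f_1,f_2)$ to $vf_1-uf_2$. So the condition says that
\[\alpha_a(f)=\lambda_a(vf),\qquad\beta_a(f)=-\lambda_a(uf)\]
for unique functionals $\lambda_1,\ldots,\lambda_n$ on $\bar R_{2n}$. Write $g_\lambda$ for this matrix. It is singular if the $\lambda_a$ are dependent.

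\emph{Step 3: comparing determinants.} Suppose that the $\lambda_a$ are independent. Let $P_1,\ldots,P_{n+1}$ be a basis of their common kernel $\bar V\subset\bar R_{2n}$, and choose $Q_1,\ldots,Q_n$ with $\lambda_a(Q_b)=\delta_{ab}$. Let $\Delta$ be the determinant of the basis $(P,Q)$ of $\bar R_{2n}$ with respect to the monomials. Consider the exact sequence
\[0\to\bar R_{2n-1}\xrightarrow{\ f\mapsto(vf,-uf)\ }\bar R_{2n}^2\xrightarrow{\ (f_1,f_2)\mapsto uf_1+vf_2\ }\bar R_{2n+1}\to0.\]
Give the middle term the basis $(P_1,0),(0,P_1),\ldots,(Q_n,0),(0,Q_n)$, whose determinant is $\Delta^2$. The $Q$-coordinates of the first map form the matrix $g_\lambda$. The second map, restricted to the $P$-vectors, is $A_P$.

Wedge the $P$-vectors with the image of the monomial basis of $\bar R_{2n-1}$. Evaluating this product in two ways gives
\[\Delta^2\det g_\lambda=\kappa\det A_P,\]
where $\kappa$ depends only on the exact sequence. To find $\kappa$, take $P_a=u^{2n-2a+2}v^{2a-2}$ and $Q_b=u^{2n-2b+1}v^{2b-1}$. Then $\Delta=\pm1$, $A_P=I$ and $g_\lambda=\operatorname{diag}(1,-1,\ldots,1,-1)$. So $\kappa=(-1)^n$.

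Each $(n+1)$-dimensional subspace of $\bar R_{2n}$ arises from $\#\GL_n(\F_q)$ tuples $\lambda$. The left side of \eqref{eq:poisson} is therefore $\bar\chi(-1)^n\cdot\#\GL_n(\F_q)\cdot S_{n+1}$, and $S_{n+1}=q^nS_n$ follows.
\end{proof}

\begin{ex}[Cubic surfaces]
For $n=2$ we have $a_2=\zeta(5)/\zeta(3)$. The lines of type $1$ are the hyperbolic ones, whose Segre involution has rational fixed points \cite{KW21}. Their expected number is
\[\frac{a_2}4\left(1+q^{-2}+\frac{1+q^{-4}}{1+q^{-2}}+2q^{-1}\right)=\frac{q^2+q+1}{2(q^2+1)}.\]
\end{ex}

\section{The limit in large dimension}\label{sec:limit}
We return to arbitrary $k$ and $\dd$. Let $C_P=\coker A_P$, so that $|\det A_P|=1/\#C_P$, with the value $0$ when $C_P$ is infinite. We deduce Theorem~\ref{thm:limit} from the following statement.

\begin{thm}\label{thm:CL}
Along any sequence with $n/(k+1)^3\to\infty$, and for every finite $\OO$-module $G$, the probability that $C_P\cong G$ tends to $(\#\Aut G)^{-1}\prod_{i\geq1}\zeta(i)^{-1}$.
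\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Taking $G=0$ shows that $\det A_P$ is eventually a nonzero polynomial, so Proposition~\ref{prop:kac} applies. Cohen and Lenstra \cite{CL84} proved that
\[\sum_G\frac1{\#G\cdot\#\Aut G}=\prod_{i\geq2}\zeta(i),\]
where $G$ runs over the isomorphism classes of finite $\OO$-modules. Modules of order greater than $M$ contribute at most $1/M$ to $\E[1/\#C_P]$. Theorem~\ref{thm:CL} therefore gives $\E|\det A_P|\to1/\zeta(1)$. Finally, $w_{k,n}=\zeta(1)\cdots\zeta(k+1)+O(q^{-n})$ uniformly in $k$, and this product is bounded.
\end{proof}

To prove Theorem~\ref{thm:CL}, we need a lower bound for the growth of a graded module. Write $\rho_d=\binom{d+k}k$ for the rank of $R_d$, and $\len$ for length over $\OO$.

\begin{lemma}\label{lem:growth}
Let $D$ be a finite $\OO$-module. Let $N_1\subset D\otimes R_1$ be a nonzero submodule that contains $g\otimes R_1$ for no nonzero $g\in D$. Put $N_d=R_{d-1}N_1$. Then for all $d\geq2$,
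\[\frac{\len N_d}{\rho_d}\geq\frac{\len N_1}{k+1}+\frac1{(k+1)(k+2)}.\]
\end{lemma}
\begin{proof}
Let $N=\bigoplus_{d\geq1}N_d$, and choose a composition series $0=D_0\subset\cdots\subset D_l=D$. The image of $N\cap(D_a\otimes R)$ in $(D_a/D_{a-1})\otimes R\cong\bar R$ is a homogeneous ideal $I^a$, and $\len N_d=\sum_a\dim I^a_d$.

Put $j_a=\dim I^a_1$. Since $I^a$ contains the ideal generated by $j_a$ independent linear forms, for $d\geq2$ we have
\[\frac{\dim I^a_d}{\rho_d}\geq1-\prod_{i=1}^d\frac{k-j_a+i}{k+i}\geq1-\prod_{i=1}^2\frac{k-j_a+i}{k+i}=\frac{j_a}{k+1}+\frac{j_a(k+1-j_a)}{(k+1)(k+2)}.\]
If $0<j_a<k+1$ for some $a$, we are done.

Otherwise, let $a$ be minimal with $j_a=k+1$, so that $j_b=0$ for $b<a$. Choose $g\in D_a\setminus D_{a-1}$ and $z_0,\ldots,z_k\in N_1$ with $z_i\equiv g\otimes u_i$ modulo $D_{a-1}\otimes R_1$. The elements $u_iz_h-u_hz_i$ lie in $N_2\cap(D_{a-1}\otimes R_2)$.

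If they all vanished, comparing coefficients would give a single $g'\neq0$ with $z_i=g'\otimes u_i$ for all $i$. This is excluded by hypothesis. Hence $I^b_2\neq0$ for some $b<a$. For this $b$ we have $j_b=0$ and
\[\frac{\dim I^b_d}{\rho_d}\geq\frac{\rho_{d-2}}{\rho_d}=\frac{d(d-1)}{(k+d)(k+d-1)}\geq\frac2{(k+1)(k+2)},\]
which completes the proof.
\end{proof}

\begin{prop}\label{prop:moments}
If $G$ is an $\OO$-module of finite length $l$, then
\[\big|\E\,\#\Sur(C_P,G)-1\big|\leq q^{l-(k+1)n}+q^{l^2(k+1)^2-n/(k+2)}.\]
\end{prop}
\begin{proof}
For $\lambda\in\Hom(T_1,G)$, define $\partial\lambda:T_0\to G^{k+1}$ by $f\mapsto(\lambda(u_0f),\ldots,\lambda(u_kf))$. The map $\lambda$ factors through $C_P$ if and only if $\partial\lambda(P_a)=0$ for every $a$. This has probability $(\#\im\partial\lambda)^{-n}$.

Let $D=\Hom(G,K/\OO)$, so that $D\otimes R_d$ is dual to $\Hom(R_d,G)$. Let $N_1(\lambda)\subset D\otimes R_1$ be the annihilator of $\im\partial\lambda$. Since $\#\Hom(T_1,G)=(\#G)^{(k+1)n}$, we obtain
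\begin{equation}\label{eq:moment}
\E\,\#\Sur(C_P,G)=\frac1{\#\Hom(T_1,G)}\sum_{\lambda\text{ surjective}}\big(\#N_1(\lambda)\big)^n.
\end{equation}
A map $\lambda$ fails to be surjective only if $g\circ\lambda=0$ for some nonzero $g\in D$. The proportion of such maps is at most $q^{l-(k+1)n}$. So it remains to bound the terms of \eqref{eq:moment} with $N_1(\lambda)\neq0$.

Fix a nonzero submodule $N_1$. We have $N_1\subset N_1(\lambda)$ if and only if, for every $i$, the $i$-th component of $\lambda$ annihilates $N_{d_i}$. This holds for a proportion $\prod_i(\#N_{d_i})^{-1}$ of all $\lambda$. If $N_1$ contains $g\otimes R_1$ with $g\neq0$, then none of these $\lambda$ is surjective. Otherwise Lemma~\ref{lem:growth} and the equality $\sum_i\rho_{d_i}=(k+1)n$ give
\[\sum_i\len N_{d_i}\geq n\len N_1+\frac n{k+2}.\]
So the terms with $N_1(\lambda)=N_1$ contribute at most $q^{-n/(k+2)}$ to \eqref{eq:moment}. Every submodule of $D\otimes R_1$ is generated by $l(k+1)$ elements, so there are at most $q^{l^2(k+1)^2}$ choices of $N_1$.
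\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CL}]
By Proposition~\ref{prop:moments}, $\E\,\#\Sur(C_P,G')\to1$ for every finite $\OO$-module $G'$. It is well known that such moments determine the limiting distribution (see \cite{EVW16,Woo19} for $\OO=\mathbb{Z}_p$). We include an argument that works for every $\OO$.

For $\phi\in\Sur(C_P,G)$, let $r(\phi)=\dim(\ker\phi/\pi\ker\phi)$. By Nakayama's lemma, $\phi$ is an isomorphism if and only if $r(\phi)=0$. Put $B_j=\sum_\phi\qb{r(\phi)}j$. For $r\geq1$,
\[\sum_{j=0}^J(-1)^jq^{\binom j2}\qb rj=(-1)^Jq^{\binom{J+1}2}\qb{r-1}J.\]
Hence $\sum_{j=0}^J(-1)^jq^{\binom j2}B_j$ is an upper bound for the number of isomorphisms $C_P\to G$ when $J$ is even, and a lower bound when $J$ is odd.

The number $\#\GL_j(\F_q)\cdot B_j$ counts pairs consisting of $\phi$ and a surjection $\ker\phi\to\F_q^j$. Such a pair is the same as an extension $G'$ of $G$ by $\F_q^j$ together with a surjection $C_P\to G'$, up to isomorphism. The automorphism group $\Hom(G,\F_q^j)$ of the extension acts freely on these surjections, and it has the same order as $\Ext^1(G,\F_q^j)$. Thus $\E B_j\to1/\#\GL_j(\F_q)$.

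Letting $J\to\infty$, we find that the expected number of isomorphisms $C_P\to G$ tends to
\[\sum_{j\geq0}\frac{(-1)^j}{(q-1)(q^2-1)\cdots(q^j-1)}=\prod_{i\geq1}(1-q^{-i}),\]
by Euler's identity. Dividing by $\#\Aut G$ gives the theorem.
\end{proof}

\begin{thebibliography}{BLLP19}

\bibitem[AL22]{AL22} R.~Ait El Manssour and A.~Lerario, \emph{Probabilistic enumerative geometry over $p$-adic numbers: linear spaces on complete intersections}, Ann. H. Lebesgue \textbf{5} (2022); arXiv:2011.07558.

\bibitem[BLLP19]{BLLP19} S.~Basu, A.~Lerario, E.~Lundberg and C.~Peterson, \emph{Random fields and the enumerative geometry of lines on real and complex hypersurfaces}, Math. Ann. \textbf{374} (2019).

\bibitem[CR08]{CR08} P.~Caldero and M.~Reineke, \emph{On the quiver Grassmannian in the acyclic case}, J. Pure Appl. Algebra \textbf{212} (2008).

\bibitem[CEFR21]{CEFR21} G.~Cerulli Irelli, F.~Esposito, H.~Franzen and M.~Reineke, \emph{Cell decompositions and algebraicity of cohomology for quiver Grassmannians}, Adv. Math. \textbf{379} (2021).

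\bibitem[CL84]{CL84} H.~Cohen and H.~W. Lenstra, Jr., \emph{Heuristics on class groups of number fields}, in Number Theory, Noordwijkerhout 1983, Lecture Notes in Math. 1068, Springer, 1984.

\bibitem[EVW16]{EVW16} J.~Ellenberg, A.~Venkatesh and C.~Westerland, \emph{Homological stability for Hurwitz spaces and the Cohen--Lenstra conjecture over function fields}, Ann. of Math. \textbf{183} (2016).

\bibitem[EMP25]{EMP25} F.~Espreafico, S.~McKean and S.~Pauli, \emph{Quadratic Segre indices}, arXiv:2506.01547.

\bibitem[Eva06]{Eva06} S.~N. Evans, \emph{The expected number of zeros of a random system of $p$-adic polynomials}, Electron. Commun. Probab. \textbf{11} (2006).

\bibitem[FK21]{FK21} S.~Finashin and V.~Kharlamov, \emph{Segre indices and Welschinger weights as options for invariant count of real lines}, Int. Math. Res. Not. (2021).

\bibitem[KW21]{KW21} J.~L. Kass and K.~Wickelgren, \emph{An arithmetic count of the lines on a smooth cubic surface}, Compos. Math. \textbf{157} (2021).

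\bibitem[Kon63]{Kon63} T.~Kondo, \emph{On Gaussian sums attached to the general linear groups over finite fields}, J. Math. Soc. Japan \textbf{15} (1963).

\bibitem[KL21]{KL21} A.~Kulkarni and A.~Lerario, \emph{$p$-adic integral geometry}, SIAM J. Appl. Algebra Geom. \textbf{5} (2021).

\bibitem[Pau22]{Pau22} S.~Pauli, \emph{Quadratic types and the dynamic Euler number of lines on a quintic threefold}, Adv. Math. \textbf{405} (2022).

\bibitem[Sza11]{Sza11} Cs.~Sz\'ant\'o, \emph{On the cardinalities of Kronecker quiver Grassmannians}, Math. Z. \textbf{269} (2011); arXiv:0903.1928.

\bibitem[Woo19]{Woo19} M.~M. Wood, \emph{Random integral matrices and the Cohen--Lenstra heuristics}, Amer. J. Math. \textbf{141} (2019).

\end{thebibliography}
\end{document}
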